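\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\MF}{\mathrm{MF}}

\begin{document}
\title{The Fukaya category of real Lagrangians in Fermat Calabi--Yau hypersurfaces}
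\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\cp^{d-1}$ be the Fermat hypersurface of odd degree $d\geq5$. Rotating its real locus by $d$th roots of unity produces $d^{d-1}$ Lagrangians, each with two relative spin structures. We determine the $A_\infty$-category they form: it is quasi-isomorphic to a category of explicit matrix factorizations of the mirror potential. For the quintic this proves the mirror description of the real locus proposed by Hori and Walcher, with the mirror map determined to leading order. We also obtain a basis for the Floer cohomology of every pair. This settles all the cases left open by Alston for the quintic and corrects two of his ranks.

The only non-constant curves that have to be found are triangles of the smallest possible area. The rest of the structure is forced by constant triangles, one Massey product, and degree considerations.
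\end{abstract}

\tableofcontents

\part{Introduction and background}

\section{Introduction}
Fix an odd integer $d\geq5$, let
$$X=\{X_1^d+\cdots+X_d^d=0\}\subset\cp^{d-1},$$
and let $L\cong\rp^{d-2}$ be its real locus. The group $G=(\zz/d)^d/\text{diagonal}$ acts on $X$, and the Lagrangians $gL$ are called real Lagrangians. For the quintic, Alston \cite{Al} set out to calculate all the groups $HF(L,gL)$ by describing moduli spaces of strips of low energy. Three families of cases remained open, because the strips were obstructed or could not be enumerated. Here we calculate these groups for every $d$ and every choice of spin structures, together with the whole $A_\infty$-structure.

The answer was predicted in physics. Brunner, Douglas, Lawrence and R\"omelsberger \cite{BDLR} matched the 625 real quintics with boundary states of the Gepner model. Hori and Walcher \cite{HW1,HW2} wrote down two matrix factorizations $Q_\pm$ of the mirror potential, and proposed that they are mirror to $L$ with its two flat bundles. From $Q_\pm$, Morrison and Walcher \cite{MW} derived the differential equation satisfied by the disc counts of $L$, which had been predicted in \cite{Wa} and calculated in \cite{PSW}. To our knowledge the proposal has not previously been proved as a statement about the Fukaya category.

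Homological mirror symmetry for $X$ is due to Sheridan \cite{Sh}; see also Nohara and Ueda \cite{NU} for the quintic. These proofs use Lagrangian spheres in the complement of a divisor. The real Lagrangians cross that divisor, and their mirrors are not identified there. We do not use these theorems, and we do not compare our equivalence with theirs. We do borrow two ideas from Sheridan: to study curves through the branched cover $X\to\cp^{d-2}$, and to use a fine grading to restrict the possible $A_\infty$-structures.

Two questions are not answered here. First, we determine only the leading term of the parameter of the mirror potential. One expects the full series to be the classical mirror map; compare the conjecture in \cite[Section 8]{CHL}. Second, we do not prove that the real Lagrangians split-generate the entire Fukaya category, for which the criterion of \cite{AFOOO} would be the natural tool.

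\section{Overview}
\subsection{The problem and summary of results}\label{sec:summary}
Write $d=2m+1$ and $n=d-2=\dim_\cc X$. Lines in $\cp^{d-1}$ have area $1$. The coefficient field is $K=\cc((t))$, where $t$ records area $1/2d$. Let $e_1,\ldots,e_d$ be the standard basis of $\zz^d$, and put
$$\one=e_1+\cdots+e_d,\qquad \two=\one+\one,\qquad \delta_i=de_i-\one,\qquad \Gamma=\zz^d/\langle\delta_1,\ldots,\delta_d\rangle.$$
The function $|k|=\sum k_i$ descends to $\Gamma$, and $\Gamma/\one=G$. Let $\gamma=-e^{\pi i/d}$. This is a primitive $d$th root of unity, and the line $\gamma\rr$ makes angle $\pi/d$ with $\rr$. For $k\in\Gamma$ put
$$L_k=\mathrm{diag}(\gamma^{k_1},\ldots,\gamma^{k_d})\,L.$$
A \emph{brane} is one of these Lagrangians with a grading and a relative spin structure.

On the mirror side let $S=K[x_1,\ldots,x_d]$ and $F=S\otimes\bigwedge\cc^d$. Let $\pi_i$ and $\xi_i$ be exterior multiplication and contraction by the $i$th basis vector. Following \cite{HW1,HW2}, put
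$$\theta_i=\pi_i-x_i\xi_i,\qquad \Theta=\theta_1\cdots\theta_d,\qquad Q_0=\sum_i\left(x_i^m\pi_i+x_i^{m+1}\xi_i\right).$$
The $\theta_i$ anticommute with each other and with $Q_0$, and $\theta_i^2=-x_i$. So for $\lambda\in K$ the operators $Q_\pm=Q_0\pm\lambda\Theta$ both square to
$$W=x_1^d+\cdots+x_d^d-(-1)^m\lambda^2x_1\cdots x_d.$$
Give $x_i,\pi_i,\xi_i$ the weights $2e_i,e_i,-e_i\in\Gamma$. Let $\MF(W)$ be the dg category of finitely generated free $\Gamma$-graded $S$-modules with an operator of weight $\one$ whose square is $W$. Morphisms of degree $j$ are maps of weight $j\one$. Since $2\Gamma\cong\Gamma$ has index two and does not contain $\one$, this is the usual category of graded matrix factorizations equivariant for the Greene--Plesser group. It contains the objects
$$M_k=\bigl(F(k),\,(-1)^{|k|}Q_0+\lambda\Theta\bigr),\qquad k\in\Gamma.$$
In particular $M_0=Q_+$ and $M_\one=Q_-[1]$.

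\begin{theorem}\label{thm:main}
There are a series $\lambda=t^{-1}(1+O(t))\in K$ and branes $\LL_k$ on $L_k$, $k\in\Gamma$, with the following properties. Every brane is a shift of some $\LL_k$. The full $A_\infty$-subcategory $\cF$ of the Fukaya category of $X$ on the $\LL_k$ is quasi-isomorphic to the full subcategory $\cM\subset\MF(W)$ on the $M_k$, with $\LL_k$ corresponding to $M_k$. In particular, $L$ with its two relative spin structures corresponds to $Q_+$ and $Q_-$.
\end{theorem}

\begin{corollary}\label{cor:split}
The real Lagrangians generate a split-closed triangulated category equivalent to the split closure of the homotopy category of $\MF(W)$.
\end{corollary}

The cohomology has a combinatorial description.

\begin{definition}
An \emph{angle vector} is an element $a\in\{0,\ldots,d-1\}^d$ with at least two entries equal to $0$. It is \emph{admissible} if the largest number in $\{0,\ldots,d-1\}$ that does not occur exactly once among its entries does not occur at all.
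\end{definition}

\begin{theorem}\label{thm:basis}
There are classes $\theta_i\in HF^0(\LL_k,\LL_{k+e_i})$ such that, for even $j$, the monomials
$$\theta^a=\theta_1^{a_1}\cdots\theta_d^{a_d},\qquad a\text{ admissible},\quad a=l-k+j\one\text{ in }\Gamma,$$
form a basis of $HF^j(\LL_k,\LL_l)=HF^0(\LL_k,\LL_{l+j\one})$. For odd $j$, the group $HF^j(\LL_k,\LL_l)$ is dual to $HF^{n-j}(\LL_l,\LL_k)$, which has even degree.
\end{theorem}

For the quintic, say that $g$ has exponents $(r_1,\ldots,r_p)$ if it multiplies $p$ of the coordinates by $e^{2\pi ir_1/5},\ldots,e^{2\pi ir_p/5}$ and fixes the others. Up to permuting coordinates, the following table contains every $g$ with $L\cap gL\neq\emptyset$. In it $r,s,u\in\{1,2,3,4\}$ are distinct.

\begin{theorem}\label{thm:quintic}
Let $d=5$, and give $L$ either spin structure. The rank of $HF(L,gL)$ is given in column A when $gL$ has the push-forward spin structure, and in column B when it has the other one.
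\begin{center}
\begin{tabular}{l|l|c|c}
$L\cap gL$ & exponents of $g$ & A & B\\ \hline
$\rp^3$ & $g=1$ & $2$ & $0$\\
$\rp^2$ & $(r)$ & $1$ & $1$\\
$\rp^1$ & $(1,2),\ (3,4)$ & $2$ & $0$\\
$\rp^1$ & $(1,3),\ (1,4),\ (2,3),\ (2,4)$ & $0$ & $2$\\
$\rp^1\amalg\rp^0$ & $(1,1),\ (4,4)$ & $3$ & $1$\\
$\rp^1\amalg\rp^0$ & $(2,2),\ (3,3)$ & $1$ & $1$\\
$\rp^0$ & $(r,s,u)$ & $1$ & $1$\\
$\rp^0\amalg\rp^0$ & $(1,1,2),\ (1,1,4),\ (4,4,1),\ (4,4,3)$ & $2$ & $2$\\
$\rp^0\amalg\rp^0$ & $(2,2,3),\ (2,2,4),\ (3,3,1),\ (3,3,2)$ & $2$ & $0$\\
$\rp^0\amalg\rp^0$ & $(1,1,3),\ (4,4,2),\ (2,2,1),\ (3,3,4)$ & $0$ & $2$
\end{tabular}
\end{center}
\end{theorem}

Alston considers column A. His open cases are $(3,4)$; $(1,1)$ and $(4,4)$; and $(1,1,3)$ and $(4,4,2)$. The two places where the table differs from \cite{Al} are discussed in Section \ref{sec:compare}.

\subsection{The method}
No holomorphic strips are counted. Instead, both spin structures are treated at once and the product is used. There are four steps.
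\begin{enumerate}
\item Adjacent real Lagrangians meet in a hypersurface, and its fundamental class gives a cocycle $\theta_i$. Constant triangles show that the products of these cocycles span all of the even Floer cohomology.
\item One family of triangles shows that $\theta_i^{d-1}$ is proportional to $\prod_{j\neq i}\theta_j$. Up to rescaling, the constants in the relations are determined by a single series, and this series defines $\lambda$.
\item Before its periodicity is inverted, $\cM$ has a Koszul resolution. For degree reasons, the relations just found are the only obstructions to mapping this resolution to $\cF$.
\item One Massey product, which is non-zero already at energy zero, shows that the resulting functor gives a quasi-isomorphism.
\end{enumerate}

\subsection{Organization}
Section \ref{sec:floer} completes Part I by stating the facts about Floer theory that we use. Part II establishes the properties of the two categories separately. Part III compares them and then goes through the cases for the quintic.

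\subsection{Conventions and notation}
\begin{itemize}
\item Morphisms are composed from right to left.
\item $\Theta_i=\theta_1\cdots\widehat{\theta_i}\cdots\theta_d$, in both categories.
\item A triangle has the upper half-plane as its domain, with input corners at $w=1$ and $w=0$ and output corner at $w=\infty$. The three Lagrangians are met in order as $w$ decreases along $\rr$. This agrees with the convention for strips in \cite{Al}.
\item A holomorphic map is regular if its linearized operator is surjective.
\item The symbol $\pm1$ also denotes a flat section of unit length of a local system with structure group $\{\pm1\}$.
\end{itemize}

\section{Floer cohomology of real Lagrangians}\label{sec:floer}
\subsection{Intersections and areas}
The map $\rho[X_1:\cdots:X_d]=[X_1^d:\cdots:X_d^d]$ is a finite map from $X$ to the hyperplane $\{\sum Y_i=0\}=\cp^n$. Since $d$ is odd, it maps each $L_k$ homeomorphically onto $\rp^n$. Let $\chi$ be the pull-back to $L_k$ of the non-trivial real line bundle on $\rp^n$. For an angle vector $a$ with $r+2$ zeros, put
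$$R_a=L_k\cap\{X_i=0\text{ whenever }a_i\neq0\}\cong\rp^r.$$
If $r>0$ then $\chi$ is non-trivial on $R_a$. The next lemma is in \cite{Al} for $d=5$.

\begin{lemma}
The intersection $L_k\cap L_l$ is clean. Its components are the $R_a$ with $a=l-k$ in $G$. The angles from $L_k$ to $L_l$ along $R_a$ are the numbers $\pi a_i/d$ with $a_i\neq0$.
\end{lemma}
\begin{proof}
A point of $L_k$ lies on $L_l$ exactly when $l_i-k_i$ is constant mod $d$ on its non-zero coordinates. It has at least two such coordinates. Subtracting the constant gives $a$. Near $R_a$, the $X_i$ with $a_i\ne0$ give normal coordinates in an affine chart, and these are rotated by $\gamma^{a_i}$.
\end{proof}

\begin{lemma}\label{lem:area}
Let $u$ be a polygon with sides on real Lagrangians, and let $E\in\pi_2(\cp^n,\rp^n)=\zz$ be the class of $\rho\circ u$. Then $u$ has area $E/2d$, and the holonomy of $\chi$ around its boundary is $(-1)^E$.
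\end{lemma}
\begin{proof}
The generator of $\pi_2(\cp^n,\rp^n)$ is half of a real line. It has area $1/2$ and non-contractible boundary. The form $\rho^*\omega_{FS}-d\cdot\omega_{FS}$ is a multiple of $dd^cf$, where $f=\log\bigl(\sum|X_i|^{2d}/(\sum|X_i|^2)^d\bigr)$. Since $f$ is invariant under the antiholomorphic involution fixing $L_k$, the form $d^cf$ vanishes on $L_k$. Now apply Stokes' theorem.
\end{proof}
We call $E$ the \emph{energy} of $u$.

\subsection{Branes and Floer complexes}
Use the residue volume form on $X$. The squared phase of $L_k$ is the constant $\gamma^{2|k|}=e^{2\pi i|k|/d}$, so a grading of $L_k$ is a number $\varphi\in|k|/d+\zz$. The shift $[1]$ adds $1$ to it. As background take $V=\mathcal O(1)^{\oplus m}$. The total Stiefel--Whitney classes of $TL_k$ and $V|_{L_k}$ both equal $(1+w_1(\chi))^{d-1}$, so $L_k$ has exactly two $V$-relative spin structures. For $d=5$ these are ordinary spin structures. Let $\LL^\chi$ denote the brane $\LL$ with the other one.

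We use the de Rham version of the Fukaya category of a finite clean collection of Lagrangians, constructed in \cite[Section 3]{Fu} on the basis of \cite{FOOO}. We take the standard complex structure and extend scalars to $\cc$. For branes with gradings $\varphi$ and $\varphi'$,
\begin{equation}\label{eq:CF}
CF^j(\LL,\LL')=\bigoplus_a\Omega^{\,j+\varphi'-\varphi-|a|/d}(R_a;o_a)[[t]].
\end{equation}
Here $o_a$ is a local system with structure group $\{\pm1\}$, and the degree shift is the index formula of \cite{Al}. The operations are $\mm_r=\sum_Et^E\mm_{r,E}$. Up to sign $\mm_{1,0}$ is the de Rham differential. The other terms pull back the inputs to the perturbed moduli space of stable polygons of energy $E$, and push forward along the output evaluation map $ev_0$. We need the following features of this construction; for the first see \cite[Chapter 8]{FOOO}.

\begin{itemize}
\item[(F1)] The system $o_a$ is trivial if $\LL=\LL'$. Twisting one of the branes by $\chi$ tensors $o_a$ with $\chi$. The tensor product of the systems for $(\LL,\LL')$ and $(\LL',\LL)$ is the orientation system of $R_a$. Twisting all branes by $\chi$ multiplies the contribution of a polygon by the holonomy of $\chi$.
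\item[(F2)] An empty moduli space contributes zero. For finitely many moduli spaces, the perturbations can be taken so small that the output is supported in a given neighborhood of the image of $ev_0$, and depends only on the inputs near the images of the other evaluation maps.
\item[(F3)] Let $\mathcal N$ be a moduli space of triangles. Let $\alpha_1,\alpha_2$ be inputs and $\beta$ a test form on the output component, all defined and closed near the images of the evaluation maps. Suppose that each element of $\mathcal N$ with output in the support of $\beta$ has smooth domain and is regular. Then, for small perturbations, Stokes' theorem shows that the contribution of $\mathcal N$ to $\int\mm_2(\alpha_2,\alpha_1)\wedge\beta$ is $\pm t^E\int_{\mathcal N}ev_2^*\alpha_2\wedge ev_1^*\alpha_1\wedge ev_0^*\beta$.
\end{itemize}

Since $H^2(L_k;\cc)=H^1(L_k;\cc)=0$, each brane has a bounding cochain divisible by $t$, unique up to gauge equivalence. From now on $\mm_r$ denotes the deformed operation, which is unchanged mod $t$. The category $\cF$ and the groups $HF$ are obtained by inverting $t$.

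By homological perturbation, $CF$ is homotopy equivalent over $\cc[[t]]$ to a complex $H(CF/t)[[t]]$ whose differential is divisible by $t$. We call this the \emph{minimal complex}. The \emph{charge} of an element of $CF^j(\LL,\LL')$ is $j+\varphi'-\varphi$. By (\ref{eq:CF}), an $i$-form on $R_a$ has charge $i+|a|/d$.

\part{Properties of the two categories}

\section{Holomorphic triangles}
\subsection{Constant triangles}
\begin{lemma}\label{lem:constant}
Let $a,b$ be angle vectors with at least two common zeros and with $a_i+b_i\leq d$ for all $i$. The triangles of energy $0$ with sides on $L_k,L_{k+a},L_{k+a+b}$ and inputs in $R_a$ and $R_b$ are regular, and they form the manifold $R_a\cap R_b$. Their outputs lie in $R_c$, where $c=a+b$ mod $d$.
\end{lemma}
\begin{proof}
These triangles are constant, so only regularity needs proof. Let $N$ be the number of indices with $a_i+b_i=d$. Then $|a|+|b|=|c|+dN$. By (\ref{eq:CF}) the product of two functions is an $N$-form, so the index is $\dim R_c-N=\dim(R_a\cap R_b)$.

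An element of the kernel is a bounded holomorphic function with values in $T_pX$. Its component along $T_p(R_a\cap R_b)\otimes\cc$ has real boundary values, so it is constant. The $d$th power of each normal coordinate also has real boundary values, so that coordinate is constant too. It must be zero, because its boundary line changes at one of the corners. Thus the kernel has dimension equal to the index.
\end{proof}

\subsection{Triangles of energy one}
Let $a=(0,1,\ldots,1,0)$, so that $R_a\subset L_0\cap L_a$ is the point $p=[1:0:\cdots:0:-1]$. We have $L_a\cap L_{a+e_d}=L_a\cap\{X_d=0\}$ and $L_0\cap L_{a+e_d}=L_0\cap\{X_1=0\}$.

\begin{lemma}\label{lem:triangle}
Let $y\in L_0\cap\{X_1=0\}$ have all its other coordinates non-zero. There is exactly one stable triangle of energy $1$ with sides on $L_0,L_a,L_{a+e_d}$, first input $p$ and output $y$. It has smooth domain and is regular, and $ev_0$ is a local diffeomorphism near it.
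\end{lemma}
\begin{proof}
Such a triangle $u$ has exactly one non-constant component, and $\rho$ maps this component onto half of a real line $\ell$. By stability, a constant component would force two of the three corners to have the same image. This is impossible, since $p\neq y$ and neither point lies on $\{X_d=0\}$. So the domain is smooth.

Write $\rho(y)=[0:y_2:\cdots:y_d]$. The line $\ell$ joins $\rho(p)$ to $\rho(y)$, and $w=0$ maps to its intersection with $\{Y_d=0\}$. Therefore
$$\rho\circ u(w)=[-y_d:(w-1)y_2:\cdots:(w-1)y_{d-1}:wy_d].$$
There is one lift to $X$ that is real on $(1,\infty)$. It is obtained by taking real $d$th roots of the constants and the principal branches of $(w-1)^{1/d}$ and $w^{1/d}$. It maps $(0,1)$ to $L_a$ and $(-\infty,0)$ to $L_{a+e_d}$, as required.

The output component has angle vector $(d-1)e_1$, and $|a|+1=d-1$. So by (\ref{eq:CF}) the index is the dimension $d-3$ of that component. It now suffices to show that an element $\sigma$ of the kernel with $\sigma(\infty)=0$ is zero. By reflection, $d\rho(\sigma)$ extends to a holomorphic section of $T\cp^n|_\ell=T\ell\oplus\mathcal O(1)^{\oplus(n-1)}$. It vanishes at $w=1$ and $w=\infty$, so it is a multiple of $(w-1)\partial_w$. At $w=0$ it is tangent to $\{Y_d=0\}$, which is transverse to $\ell$. Hence $d\rho(\sigma)=0$. Since $\rho$ is unramified at a general point of $u$, we get $\sigma=0$.
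\end{proof}

\section{Products of real Lagrangians}
\subsection{The generators}
Let $\LL$ be a brane on $L_k$ with grading $\varphi$. The intersection $L_k\cap L_{k+e_i}$ is $R_{e_i}\cong\rp^{d-3}$. By (F1), there is exactly one brane $s_i\LL$ on $L_{k+e_i}$ with grading $\varphi+1/d$ for which $o_{e_i}$ is trivial. The map $s_i$ permutes the branes, and it commutes with shifting and twisting. Since $d-3$ is even, the minimal complex of $(\LL,s_i\LL)$ is $\cc[[t]]$ in degree $0$. So we can choose a cocycle
$$\theta_i=\pm1+O(t)\in CF^0(\LL,s_i\LL).$$

\begin{lemma}\label{lem:monomial}
Let $a$ be an angle vector, and form a product, in any order, in which each $\theta_i$ occurs $a_i$ times. Mod $t$ it equals $\pm1$ on $R_a$ and $0$ on the other components. In particular $o_a$ is trivial for the corresponding pair of branes.
\end{lemma}
\begin{proof}
Use induction on $|a|$. At each step the leading term is a closed function, and it is calculated by Lemma \ref{lem:constant} with $b=e_i$, (F2) and (F3).
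\end{proof}

\begin{lemma}\label{lem:relation}
For each $i$, the product of the $\theta_j$ with $j\neq i$, in a suitable order, is $\pm t+O(t^2)$ on $R_{(d-1)e_i}$. In particular the local system there is trivial.
\end{lemma}
\begin{proof}
By symmetry take $k=0$ and $i=1$, and use the notation of Lemma \ref{lem:triangle}. The other component of $L_0\cap L_a$ has angle vector $(d-1,0,\ldots,0,d-1)$, so it contributes only in positive degrees. By Lemma \ref{lem:monomial}, $\theta_2\cdots\theta_{d-1}$ is therefore $\pm1+O(t)$ times the generator $p$.

Since $p\notin L_{a+e_d}$, no constant polygon contributes to $\mm_2(\theta_d,p)$. This includes the polygons that carry bounding cochains. Hence $\mm_2(\theta_d,p)=t\,\mm_{2,1}(\pm1,p)+O(t^2)$. The left side is a cocycle, so $\mm_{2,1}(\pm1,p)$ is a flat section. It equals $\pm1$ by Lemma \ref{lem:triangle} and (F3), applied to a bump form near $y$.
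\end{proof}

\begin{prop}\label{prop:branes}
The $s_i$ commute. Fix a brane $\LL_0$ on $L$ with grading $0$, and put $\LL_k=s_1^{k_1}\cdots s_d^{k_d}\LL_0$. Then $\LL_k$ depends only on the class of $k$ in $\Gamma$, and
$$\LL_{k+\one}=\LL_k^\chi[1],\qquad\LL_{k+\two}=\LL_k[2].$$
In particular every brane is a shift of some $\LL_k$.
\end{prop}
\begin{proof}
The branes $s_is_j\LL$ and $s_js_i\LL$ have the same Lagrangian and the same grading. By Lemma \ref{lem:monomial}, both give the trivial local system on $R_{e_i+e_j}\cong\rp^{d-4}$. Since $\chi$ is non-trivial there, they are equal. In the same way Lemmas \ref{lem:monomial} and \ref{lem:relation} give $\LL_{k+(d-1)e_i}=\LL_{k+\one-e_i}$. So $\delta_i$ acts trivially.

The brane $\LL_{k+\one}=\LL_{k+de_i}$ is either $\LL_k[1]$ or $\LL_k^\chi[1]$. The pairs $(\LL_k,\LL_{k+e_i})$ and $(\LL_{k+e_i},\LL_{k+de_i})$ both have trivial local systems on $\rp^{d-3}$. This manifold is not orientable, so (F1) excludes the first possibility.
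\end{proof}

From now on we choose one cocycle $\theta_i$ for each $k\in\Gamma$ and each $i$.

\subsection{Even and odd cohomology}
\begin{prop}\label{prop:even}
The groups $HF(\LL_k,\LL_l)$ have the following properties.
\begin{enumerate}
\item For even $j$, the group $HF^j(\LL_k,\LL_l)=HF^0(\LL_k,\LL_{l+j\one})$ is spanned by the $\theta^a$ with $a$ an angle vector equal to $l-k+j\one$ in $\Gamma$.
\item Every non-zero class has charge at least $0$. Every non-zero class of odd degree has charge at least $(d-2)/d$.
\item If $a$ is an angle vector with $|a|<2d-2$, then $\theta^a\neq0$.
\item $HF(\LL_k,\LL_{k+\one})=0$, and $HF(\LL_k,\LL_k)$ is $K$ in degrees $0$ and $n$ and zero otherwise.
\item For $i\neq j$ there are relations
$$\theta_i\theta_j=\alpha_{ij}(k)\,\theta_j\theta_i,\qquad\theta_i^{d-1}=\beta_i(k)\,\Theta_i$$
between morphisms with source $\LL_k$, where $\alpha_{ij}(k)=\pm1+O(t)$ and $\beta_i(k)=\pm t^{-1}(1+O(t))$.
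\end{enumerate}
\end{prop}
\begin{proof}
Let $R_a\cong\rp^r$ be a component of $L_k\cap L_l$, and write $l-k=a+h\one$ in $\Gamma$. By Lemma \ref{lem:monomial} and Proposition \ref{prop:branes}, it contributes $H^{*+h}(\rp^r;\chi^{h})$ to the minimal complex. There is a generator in $H^0$ if $h$ is even, and one in $H^r$ if $h\equiv r+1$ mod $2$. For $r=0$ exactly one of these occurs. There are no other generators.

A generator of the first kind has even degree $-h$ and charge $|a|/d$, and it is the reduction mod $t$ of the cocycle $\theta^a$. So these cocycles form a basis of the even part of the minimal complex, which proves (1). A generator of the second kind has odd degree $r-h$ and charge
$$r+\frac{|a|}d\geq r+\frac{d-2-r}d\geq\frac{d-2}d.$$
This proves (2). It also proves (3), since the differential raises charge by $1$. Statement (4) is the case $a=0$.

For (5), the minimal complexes of $(\LL_k,\LL_{k+e_i+e_j})$ and $(\LL_k,\LL_{k+(d-1)e_i})$ have rank one in degree $0$. Now apply Lemmas \ref{lem:monomial} and \ref{lem:relation}.
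\end{proof}

\begin{lemma}\label{lem:duality}
The product $HF^{n-j}(\LL_l,\LL_k)\otimes HF^j(\LL_k,\LL_l)\to HF^n(\LL_k,\LL_k)\cong K$ is a perfect pairing.
\end{lemma}
\begin{proof}
The minimal complex of $(\LL_k,\LL_k)$ lies in degrees $0$ and $n\geq3$, so its differential is zero. Projecting to degree $n$ gives a chain map $CF(\LL_k,\LL_k)\to\cc[[t]][-n]$ which is integration mod $t$. Compose it with $\mm_2$. By Lemma \ref{lem:constant} with $b=-a$ mod $d$ and (F3), the resulting pairing is, mod $t$ and up to sign, the Poincar\'e pairing on the components $R_a$. So it is perfect on the minimal complexes, and hence on cohomology.
\end{proof}

\subsection{A Massey product}
Put $a^\circ=(0,0,2,3,\ldots,d-1)$. Fix $k$, and let $Z=\LL_{k-a^\circ}$. The Lagrangian of $Z$ meets $L_k$ transversely in a single point $p$. It is disjoint from $L_{k+e_2}$, because the entries of $a^\circ+e_2$ are distinct. So $HF(Z,\LL_{k+j\one})$ has rank one for every $j$, and $HF^0(Z,\LL_k)$ is spanned by $\theta^{a^\circ}$.

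\begin{prop}\label{prop:massey}
For every $j$, the Massey product $y\mapsto\langle\theta_2^{d-1},\theta_2,y\rangle$ is defined, has no indeterminacy, and is an isomorphism
$$HF(Z,\LL_{k+j\one})\to HF(Z,\LL_{k+(j+1)\one})$$
of degree $-1$.
\end{prop}
\begin{proof}
The proof is the same for all $j$, so take $j=0$. The complex $CF(Z,\LL_{k+e_2})$ is zero, and $CF(\LL_k,\LL_{k+\one})$ is acyclic over $\cc[[t]]$. So the product is defined and has no indeterminacy. Choose $f$ over $\cc[[t]]$ with $\mm_1f=\mm_2(\theta_2^{d-1},\theta_2)$. The product with $y=p$ is represented by
$$\pm\mm_2(f,p)\pm\mm_3(\theta_2^{d-1},\theta_2,p).$$
We show that this is non-zero mod $t$. The second term is zero mod $t$, since no constant polygon has sides on both $Z$ and $L_{k+e_2}$.

Let $U$ be a tubular neighborhood of $R_{e_2}$ in $L_k$ whose closure misses $p$. Let $\tau$ be the reduction of $\mm_2(\theta_2^{d-1},\theta_2)$ mod $t$. By (F2) it is a closed $\chi$-valued $1$-form with compact support in $U$. Apply Lemma \ref{lem:constant} with $a=e_2$ and $b=(d-1)e_2$. By (F3), $\int\tau\wedge\beta=\pm\int_{R_{e_2}}\beta$ for each closed test form $\beta$ on $U$. So $\tau$ represents the Thom class up to sign, and is non-zero in $H^1_c(U;\chi)$.

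The reduction $f_0$ of $f$ is a $\chi$-valued function with differential $\pm\tau$. It is therefore flat near the ball $L_k\setminus U$. It does not vanish there, since otherwise $\tau$ would be zero in $H^1_c(U;\chi)$. Finally, Lemma \ref{lem:constant} with $b=0$ and (F3) give $\mm_{2,0}(f_0,p)=\pm f_0(p)\,p\neq0$.
\end{proof}

\section{Matrix factorizations}
In this section $\lambda$ is any element of $K\setminus\cc$. It is transcendental over $\cc$, so $W$ has an isolated critical point. We denote the object $M_k$ by $k$ and the differential of $\cM$ by $D$.

\subsection{Generators and relations}
The space $\cM^j(k,l)$ consists of the $S$-linear endomorphisms of $F$ of weight $l-k+j\one$. It contains the following elements, where $\eta$ is the identity map of $F$:
$$\theta_i\in\cM^0(k,k+e_i),\qquad\xi_i\in\cM^{-1}(k,k+(d-1)e_i),\qquad\eta\in\cM^{-1}(k,k+\one).$$
The element $\eta$ commutes with the others, and
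\begin{equation}\label{eq:rel}
\theta_i\theta_j+\theta_j\theta_i=0\ \ (i\neq j),\qquad\xi_i\xi_j+\xi_j\xi_i=0,\qquad\xi_i\theta_j+\theta_j\xi_i=\begin{cases}\eta,&i=j,\\0,&i\neq j.\end{cases}
\end{equation}
Taking commutators with $\pm Q_0+\lambda\Theta$ gives, at the source $k$,
\begin{equation}\label{eq:D}
D\theta_i=0,\qquad D\xi_i=(-1)^{|k|+m}\theta_i^{d-1}+(-1)^{i-1}\lambda\Theta_i,\qquad D\eta=2\lambda\Theta.
\end{equation}

The operators $\theta^a\xi^I$, with $a\in\nn^d$ and $I\subset\{1,\ldots,d\}$, form a $K$-basis of the Clifford algebra $\mathrm{End}_S(F)$. So the monomials $\theta^a\xi^I\eta^r$ with $r\in\zz$ form a basis of the morphisms of $\cM$. Let $\cM_+$ be the dg subcategory spanned by those with $r\geq0$. The element $v=\eta^2$ is closed and central, and $\cM=\cM_+[v^{-1}]$.

As before, the charge of an element of $\cM^j(k,l)$ is $j+|l-k|/d$. The charges of $\theta_i$, $\xi_i$ and $\eta$ are $1/d$, $-1/d$ and $0$.

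\subsection{Calculation of the cohomology}
\begin{prop}\label{prop:mf}
The map $H^0\cM_+(k,l)\to H^0\cM(k,l)$ is an isomorphism. A basis is given by the $\theta^a$ with $a$ admissible and $a=l-k$ in $\Gamma$. Moreover $\theta^a=0$ whenever $a$ is a permutation of $(0,1,\ldots,d-1)$.
\end{prop}
\begin{proof}
The morphism complexes of $\cM_+/v$ are finite dimensional, and their differentials are polynomial in $\lambda$. Setting $\lambda=0$ gives two copies of the Koszul complex of the regular sequence $x_1^m,\ldots,x_d^m$ on the free $S$-module spanned by the $\theta^a$. Their cohomology lies in degrees $0$ and $-1$. By semicontinuity, the same holds for transcendental $\lambda$. The long exact sequence shows that
$$v:H^j\cM_+(k,l)\to H^{j-2}\cM_+(k,l+\two)$$
is an isomorphism for $j\leq0$. This proves the first statement.

By (\ref{eq:D}), $H^0\cM_+(k,l)$ is presented by the generators $\theta^a$, $a\in\nn^d$, and the relations
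$$\theta^a=0\ \text{ if all }a_i>0,\qquad\theta^a=\pm\lambda\,\theta^{a-\delta_i}\ \text{ if }a_i\geq d-1.$$
Draw an arrow $a\to a-\delta_i$ for each relation of the second kind, and call $a$ \emph{dead} if all its entries are positive. A connected component of this graph that contains a dead vertex contributes zero.

Consider a component without dead vertices. None of its vertices has an entry $\geq d$, since the corresponding arrow would end at a dead vertex. None has two entries equal to $d-1$, since an arrow would then produce an entry $d$. So at most one arrow leaves each vertex, and it adds $\one$ mod $d$. One arrow enters a vertex that has exactly one zero, and none enters a vertex that has more. Hence the component is a cycle or a path.

A cycle has length $d$ and consists of permutations of $(0,\ldots,d-1)$, and every permutation lies on a cycle. It gives the relation $(1\pm\lambda^d)\theta^a=0$, so it contributes zero.

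A path contributes one dimension, and it starts at an angle vector. Starting from any angle vector $a$, the arrows pass through the values $d-1,d-2,\ldots$ for as long as these occur exactly once in $a$. If the next value does not occur in $a$, the component is a path and it stops there. If the next value occurs more than once, a dead vertex is reached. So the paths correspond to the admissible vectors.
\end{proof}

\begin{lemma}\label{lem:serre}
The space $H^n\cM(k,k)$ is one-dimensional, and composition gives a perfect pairing $H^{n-j}\cM(l,k)\otimes H^j\cM(k,l)\to H^n\cM(k,k)$.
\end{lemma}
\begin{proof}
For an isolated singularity, the Kapustin--Li trace
$$f\mapsto\mathrm{Res}\left[\frac{\mathrm{str}(f\,\partial_1Q\cdots\partial_dQ)\,dx}{\partial_1W,\ldots,\partial_dW}\right]$$
makes composition a perfect pairing on the cohomology of matrix factorizations \cite{DM}. The product of the $\partial_iQ$ has weight $n\one$, and the socle of the Jacobian ring has weight $2n\one$. So the trace is supported in degree $n$. Finally $H^0\cM(k,k)=K$ by Proposition \ref{prop:mf}.
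\end{proof}

\subsection{A free resolution}
Give $\theta_i$ \emph{size} $1$, and give $\xi_i$ and $\eta$ size $d+1$. This filters $\cM_+$. By (\ref{eq:rel}) and (\ref{eq:D}), the associated graded category has zero differential. It is given by a skew-commutative tensor product of polynomial algebras on the $\theta_i$ and $\eta$ and exterior algebras on the $\xi_i$.

Such an algebra is Koszul \cite{Pr}. So the cobar construction of its Koszul dual is a free resolution $(\cT,\partial_0)$. At each object, $\cT$ has one generator for each non-empty unordered word in the letters $\theta_i,\xi_i,\eta$ in which only the $\xi_i$ may be repeated. The size of the generator is the sum of the sizes of the letters. For a word of length $p$, its degree and its charge are the corresponding sums minus $p-1$.

The next lemma is an instance of a standard way to lift resolutions; compare \cite{DK}.

\begin{lemma}\label{lem:resolution}
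There are a differential $\partial$ on $\cT$, with $\partial-\partial_0$ lowering size, and a quasi-isomorphism $\psi:(\cT,\partial)\to\cM_+$ that sends $\theta_i,\xi_i,\eta$ to the elements of the same names.
\end{lemma}
\begin{proof}
Use induction on size. Suppose that $\partial$ and $\psi$ have been defined on generators of size less than $w$. Then $\psi$ is a surjective quasi-isomorphism between the parts of size less than $w$, since this holds on the associated graded.

Let $y$ be a generator of size $w$. Let $\psi(y)$ be the element of the same name if $y$ has length one, and $0$ otherwise. The element $\partial_0y$ involves only generators of smaller size. Both $\partial\partial_0y$ and $\psi(\partial_0y)-D\psi(y)$ have size less than $w$, and together they form a cocycle in the cone of $\psi$. So there is a $c$ of size less than $w$ with
$$\partial c=-\partial\partial_0y,\qquad\psi(c)=D\psi(y)-\psi(\partial_0y).$$
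Put $\partial y=\partial_0y+c$.
\end{proof}

We may take $\partial$ on words of length one to be given by (\ref{eq:D}). The generator for the word $\theta_i\theta_j$ has boundary $\pm(\theta_i\theta_j+\theta_j\theta_i)$, since nothing of smaller size has charge $2/d$.

\part{Calculation of the Fukaya category}

\section{Matching the structure constants}
Call a $K$-linear category with object set $\Gamma$ a \emph{$\theta$-system} if it comes with morphisms $\theta_i:k\to k+e_i$ such that
\begin{itemize}
\item $\theta_i\theta_j=\alpha_{ij}(k)\theta_j\theta_i$ and $\theta_i^{d-1}=\beta_i(k)\Theta_i$ for some $\alpha_{ij}(k),\beta_i(k)\in K^*$, and
\item $\theta_i\theta_j\theta_l\neq0$ and $\theta_j\theta_i^{d-1}\neq0$ for distinct $i,j,l$.
\end{itemize}
Both $H^0\cF$ and $H^0\cM$ are $\theta$-systems, by Propositions \ref{prop:even} and \ref{prop:mf}. We are free to rescale each $\theta_i$ at each object.

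\begin{lemma}\label{lem:normal}
A $\theta$-system determines a function $z:\Gamma\to K^*$ with the following properties.
\begin{enumerate}
\item It is unchanged by rescaling, and it is natural under translations of $\Gamma$. Each value is a product of $d$ of the constants $\beta$ and a Laurent monomial in the constants $\alpha$.
\item There is a sign $q=\pm1$ with $z(k)=q^{|k|}z(0)$ for all $k$.
\item Two $\theta$-systems with the same $z$ can be rescaled to have the same constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the objects as indexed by $\zz^d$. The $\alpha_{ij}$ form a $K^*$-valued $2$-cochain on the cubical complex $\rr^d$. Comparing the two ways of reversing the non-zero product $\theta_i\theta_j\theta_l$ shows that it is a cocycle. So we can rescale over $\zz^d$, by monomials in the $\alpha$'s, to make the $\theta_i$ commute. Two such rescalings differ by conjugation with scalar automorphisms of the objects.

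The objects $k$ and $k+\delta_i$ are the same. Define scalar isomorphisms $u_i:k\to k+\delta_i$ by
$$\theta_i^{d-1}=u_i\Theta_i.$$
The morphisms $u_i\theta_j$ and $\theta_ju_i$ are proportional. For $j\neq i$ we have
$$\theta_ju_i\Theta_i=\theta_j\theta_i^{d-1}=\theta_i^{d-1}\theta_j=u_i\theta_j\Theta_i\neq0,$$
so $u_i$ commutes with $\theta_j$. Write $u_i\theta_i=q_i(k)\theta_iu_i$ at the source $k$. Moving $u_i$ past $\theta_i\theta_j=\theta_j\theta_i$ shows that $q_i(k+e_j)=q_i(k)$ for $j\neq i$. So $q_i$ is a function of $k_i$ alone.

Next, $u_j$ commutes with $\theta_i^{d-1}=u_i\Theta_i$, and $\Theta_i$ contains $\theta_j$ once. This gives
$$u_iu_j=q_j(l_j-1)\,u_ju_i$$
at the source $l$. Exchanging $i$ and $j$ gives $q_i(l_i-1)\,q_j(l_j-1)=1$ for all $l$ and all $i\neq j$. Since there are at least three indices, all the $q_i$ equal one constant $q=\pm1$.

Because $\sum\delta_i=0$, the product $u_1\cdots u_d$ is a scalar automorphism of $k$. Call it $z(k)$. Moving it past $\theta_j$ gives $z(k+e_j)=qz(k)$. This proves (1) and (2).

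For (3), choose a representative in $\zz^d$ of each element of $\Gamma$. The vectors $\delta_1,\ldots,\delta_{d-1}$ form a basis of the kernel of $\zz^d\to\Gamma$. So each object is joined to its representative by a unique word $u_1^{r_1}\cdots u_{d-1}^{r_{d-1}}$. Use these words to identify the objects. The commuting $\theta_i$ that start at the representatives then become rescalings of the original ones. Their constants are calculated from the relations above, which involve only $q$ and $z$.
\end{proof}

\begin{prop}\label{prop:match}
For one of the two choices of $\LL_0$ there is a series $\lambda=t^{-1}(1+O(t))$ such that, after rescaling, the classes $\theta_i$ in $H^0\cF$ satisfy
$$\theta_i\theta_j+\theta_j\theta_i=0\ \ (i\neq j),\qquad(-1)^{|k|+m}\theta_i^{d-1}+(-1)^{i-1}\lambda\Theta_i=0.$$
\end{prop}
\begin{proof}
In $H^0\cM$ we have $\alpha_{ij}=-1$ and $\beta_i(k)=(-1)^{|k|+m+i}\lambda$. Translation by $e_1$ changes the sign of every $\beta_i$, and $d$ is odd. So $z_\cM(k)=\varepsilon(-1)^{|k|}\lambda^d$, where $\varepsilon=\pm1$ depends only on $d$.

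In $H^0\cF$, Proposition \ref{prop:even}(5) gives $z_\cF(k)=\pm t^{-d}(1+O(t))$. Up to a shift, translation by $\one$ twists every brane by $\chi$. By (F1) and Lemma \ref{lem:area}, this preserves the signs of constant triangles and reverses the signs of triangles of energy one. So, with corresponding generators, it preserves the leading coefficients of the $\alpha$'s and negates those of the $\beta$'s. Hence $z_\cF(\one)$ and $z_\cF(0)$ have opposite leading coefficients, and $q=-1$.

Replacing $\LL_0$ by $\LL_0^\chi$ if necessary, we may assume that $z_\cF(0)=\varepsilon t^{-d}(1+O(t))$. Let $\lambda$ be the $d$th root of $\varepsilon z_\cF(0)$ with leading term $t^{-1}$. Then $z_\cF=z_\cM$, and Lemma \ref{lem:normal}(3) applies.
\end{proof}

\section{The equivalence}
Fix $\lambda$ and the classes $\theta_i$ as in Proposition \ref{prop:match}. Let $\cC$ be a dg category with object set $\Gamma$ that is quasi-isomorphic to $\cF$. We identify $H\cT$ with $H\cM_+$ by means of $\psi$.

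\subsection{Degree considerations}
\begin{lemma}\label{lem:functor}
There is a dg functor $\Phi:\cT\to\cC$ that is the identity on objects and sends each $\theta_i$ to a cocycle in the class $\theta_i$.
\end{lemma}
\begin{proof}
Choose such cocycles, and define $\Phi$ on the remaining generators by induction on size. For a generator $y$, the element $\Phi(\partial y)$ is a cocycle that has already been defined, and we need it to be exact. If $y$ has length $p$, the charge of this cocycle is the sum of the charges of the letters plus $2-p$.

For the words $\xi_i$ and $\theta_i\theta_j$, exactness is Proposition \ref{prop:match}. For $\eta$, the class lies in $HF(\LL_k,\LL_{k+\one})=0$. In all other cases the class vanishes by Proposition \ref{prop:even}(2):
\begin{itemize}
\item for $\theta_i\xi_j$ and $\theta_i\eta$, it has degree $-1$ and charge $0$ or $1/d$;
\item for $\xi_i\xi_j$ and $\xi_i\eta$, it has negative charge;
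\item for $p\geq3$, its charge is at most $p/d+2-p<0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The periodicity is invertible}
\begin{lemma}\label{lem:v}
For every $k$, the class $\Phi(v)\in HF^{-2}(\LL_k,\LL_{k+\two})=HF^0(\LL_k,\LL_k)=K$ is non-zero.
\end{lemma}
\begin{proof}
Let $Z$ be as in Proposition \ref{prop:massey}. Since $\psi$ is a quasi-isomorphism, the $\cT$-module $\cC(Z,\Phi(-))$ is quasi-isomorphic to the pull-back of a dg module $N$ over $\cM_+$. It suffices to show that $v$ acts non-trivially on $HN(k)=HF(Z,\LL_k)$.

Write $\theta=\theta_2$ and $\nu=\theta_2\xi_2-\eta/2$. From (\ref{eq:rel}) and (\ref{eq:D}),
$$\nu^2=v/4,\qquad\nu\theta=-\theta\nu,\qquad D\nu=s\,\theta^d.$$
Here $s=(-1)^{|k|+m}$ at the source $k$. The sign is the opposite one at the sources $k+e_2$ and $k+\one$.

Let $y\in N(k)$ be a cocycle with non-zero class. Since $N(k+e_2)$ is acyclic, $\theta y=Dw$ for some $w$. Up to sign, the Massey product of Proposition \ref{prop:massey} is represented by
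$$y'=\nu y-s\,\theta^{d-1}w.$$
We have $D(\nu w)=-s\,\theta^dw-\nu\theta y=\theta y'$. So, up to sign, the Massey product applied to $y'$ is represented by
$$\nu y'+s\,\theta^{d-1}\nu w=\nu^2y-s\,\nu\theta^{d-1}w+s\,\theta^{d-1}\nu w=vy/4,$$
where we used that $d-1$ is even. By Proposition \ref{prop:massey} for $j=0$ and $j=1$, this class is non-zero.
\end{proof}

Since $H\cM=H\cM_+[v^{-1}]$, it follows that $\Phi$ induces a functor $\phi:H\cM\to H\cF$.

\begin{lemma}\label{lem:iso}
The functor $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
It is surjective in even degrees, by Proposition \ref{prop:even}(1) and Lemma \ref{lem:v}.

Fix an object $l$, and put $k=l+a^\circ$, so that $Z=\LL_l$ in Proposition \ref{prop:massey}. By Proposition \ref{prop:mf}, $\theta_2\theta^{a^\circ}=0$ in $H\cM_+$. Also $\theta_2^d=\pm D\nu$. So the Massey product $\langle\theta_2^{d-1},\theta_2,\theta^{a^\circ}\rangle$ is defined in $H\cT$. Its image under $\Phi$ is the non-zero class in $HF^{-1}(\LL_l,\LL_{k+\one})$ given by Proposition \ref{prop:massey}.

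By Lemma \ref{lem:duality}, the product of this class with some class of even degree $n+1$ generates $HF^n(\LL_l,\LL_l)$. Both factors are in the image of $\phi$. Hence $\phi$ is non-zero on the one-dimensional space $H^n\cM(l,l)$.

By Lemma \ref{lem:serre}, every non-zero class with source $l$ has a multiple that generates this space. So $\phi$ is injective, and therefore bijective in even degrees. In odd degrees the two sides have the same dimension by Lemmas \ref{lem:duality} and \ref{lem:serre}, because $n$ is odd.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We have dg functors $\cT\to\cM$ and $\cT\to\cC$, and each identifies the cohomology of its target with $H\cT[v^{-1}]$. We show that this property determines the target.

Let $\Psi:\cT\to\mathcal D$ be either functor. Choose cocycles in $\cT$ representing $v$, and let $Y_l$ be the homotopy colimit of the right $\cT$-modules
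$$\cT(-,l)\to\cT(-,l+\two)[-2]\to\cT(-,l+\two+\two)[-4]\to\cdots.$$
The classes $\Psi(v)^{-j}$ define a map $Y_l\to\mathcal D(\Psi(-),l)$ extending the natural map on $\cT(-,l)$. It is a quasi-isomorphism, because the cohomology of $Y_l$ is $H\cT[v^{-1}](-,l)$.

The derived complex of maps from $Y_l$ to $\mathcal D(\Psi(-),l')$ is the homotopy limit of the complexes $\mathcal D(l+j\two,l')[2j]$. All the maps in this tower are quasi-isomorphisms. So evaluation at the identity of $l$ identifies the limit with $\mathcal D(l,l')$. Thus $l\mapsto\mathcal D(\Psi(-),l)$ is a cohomologically full and faithful functor to the derived dg category of $\cT$-modules. Its image consists of the $Y_l$, which do not depend on $\Psi$. Hence $\cC$ and $\cM$ are quasi-isomorphic. The statements about the branes are Proposition \ref{prop:branes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Combine Lemma \ref{lem:iso}, Proposition \ref{prop:mf} and Lemma \ref{lem:duality}.
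\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Since the singularity is isolated, $\MF(W)$ is split-generated by the twists of the stabilized residue field; see \cite{Dy}, and \cite{BFK} for the graded version. The $M_k$ with $|k|$ even are all the twists of $M_0$. Taking successive cones of $x_1,\ldots,x_d$ on these gives the stabilization of $M_0/(x_1,\ldots,x_d)$. This is a direct sum of shifted twists of the residue field, indexed by the cohomology of $Q_+|_{x=0}=\lambda\pi_1\cdots\pi_d$. That cohomology has dimension $2^d-2>0$. So the $M_k$ split-generate, and Theorem \ref{thm:main} applies.
\end{proof}

\section{The quintic}
We now prove Theorem \ref{thm:quintic}. Let $g=\mathrm{diag}(e^{2\pi ir_j/5})$. Since $\gamma^2=e^{2\pi i/5}$, we have $gL=L_k$ with $k=(2r_1,\ldots,2r_5)$.

\begin{lemma}\label{lem:count}
Let $e(g)$ and $o(g)$ be the numbers of admissible vectors $a$, equal to $k$ in $G$, for which $|a|$ is even and odd respectively. The rank in column A is $e(g)+e(g^{-1})$, and the rank in column B is $o(g)+o(g^{-1})$.
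\end{lemma}
\begin{proof}
The group $\Gamma/\two$ acts simply transitively on the branes modulo shift. Push-forward by $G$ commutes with the $s_i$, so it acts through a homomorphism $G\to\Gamma/\two$. Since $G$ has odd order, the image consists of elements $l$ with $|l|$ even. So the push-forward of $\LL_0$ is $\LL_k$, and the other spin structure gives $\LL_{k+\one}$, both up to shift. The same holds for $\LL_0^\chi$, with everything translated by $\one$. Now apply Theorem \ref{thm:basis}. The even degrees give the first term and the odd degrees give the second.
\end{proof}

Below, $c,c'\in\{1,2,3,4\}$ denote $2r$ and $2s$ mod $5$. Note that $c$ is even exactly when $r$ is $1$ or $2$.

\subsection{The cases where $L\cap gL$ is connected}
There is one angle vector, and it is admissible because $0$ is its only repeated value. Passing to $g^{-1}$ replaces each non-zero entry $a_i$ by $5-a_i$.

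For $\rp^3$ the vector is $0$, so the ranks are $2$ and $0$. For $\rp^2$ and $\rp^0$ the number of non-zero entries is odd. So the vectors for $g$ and $g^{-1}$ have opposite parities, and both ranks are $1$. For $\rp^1$ they have the same parity as $c+c'$. The ranks are $2$ and $0$ if $c+c'$ is even, that is, for the exponents $(1,2)$ and $(3,4)$. Otherwise they are $0$ and $2$.

\subsection{The case $L\cap gL\cong\rp^1\amalg\rp^0$}
For the exponents $(r,r)$ the angle vectors are $(0,0,0,c,c)$ and $(5-c,5-c,5-c,0,0)$. The first is admissible unless $c=4$, and the second unless $c=1$. So for $r=1,2,3,4$ the pair $(e,o)$ is $(1,1)$, $(0,1)$, $(1,0)$, $(2,0)$ respectively. Adding the values for $r$ and $5-r$ gives the entries of the table.

\subsection{The case $L\cap gL\cong\rp^0\amalg\rp^0$}
For the exponents $(r,r,s)$ the angle vectors are $(0,0,c,c,c')$ and $(5-c,5-c,0,0,c'-c)$, with the last entry taken mod $5$. The first is admissible unless $c=4$ or $(c,c')=(3,4)$. The second is admissible unless $c=1$ or $(c,c')=(2,1)$. This gives
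\begin{center}
\begin{tabular}{l|c}
$(r,s)$ & $(e,o)$\\ \hline
$(1,2),\ (4,1)$ & $(2,0)$\\
$(1,4),\ (4,3)$ & $(0,2)$\\
$(2,3),\ (2,4),\ (3,1),\ (3,2)$ & $(1,0)$\\
$(1,3),\ (4,2),\ (2,1),\ (3,4)$ & $(0,1)$
\end{tabular}
\end{center}
Adding the values for $(r,s)$ and $(5-r,5-s)$ completes the proof of Theorem \ref{thm:quintic}.\qed

\subsection{Comparison with the earlier calculation}\label{sec:compare}
Column A agrees with the ranks calculated in \cite{Al}, where singular chains are used, with two exceptions.

For the exponents $(1)$ and $(2)$, rank $2$ is stated in \cite{Al}. The isomorphism with the twisted cohomology of $\rp^2$ that is proved there gives rank $1$, in agreement with our table.

For the exponents $(1,2)$, it is stated in \cite{Al} that the Floer cohomology is zero, on the basis of a count of six strips of area $1/2$. We find rank $2$. The non-vanishing needs only constant triangles: the class $\theta^a$ with $a=(0,0,0,2,4)$ is non-zero by Proposition \ref{prop:even}(3).

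The six strips do not exhaust the compactified moduli space of that area. Suppose that $g$ rotates the last two coordinates. The real lines
$$[b_1x:b_2x:b_3x:y:-y],\qquad b_1^5+b_2^5+b_3^5=0,$$
lie in $X$ and meet $L\cap gL$. Half of such a line, attached to a constant strip, is also a stable strip of area $1/2$. These configurations are not included in the count in \cite{Al}.

\begin{thebibliography}{99}
\bibitem{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
\bibitem{Al} G. Alston, \emph{Floer cohomology of real Lagrangians in the Fermat quintic threefold}, arXiv:1010.4073.
\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).
\bibitem{BDLR} I. Brunner, M. Douglas, A. Lawrence and C. R\"omelsberger, \emph{D-branes on the quintic}, JHEP 08 (2000) 015.
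\bibitem{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$}, arXiv:1308.4651.
\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013).
\bibitem{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).
\bibitem{DM} T. Dyckerhoff and D. Murfet, \emph{The Kapustin--Li formula revisited}, Adv. Math. 231 (2012).
\bibitem{Fu} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA 21 (2025), 031.
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.
\bibitem{HW1} K. Hori and J. Walcher, \emph{F-term equations near Gepner points}, arXiv:hep-th/0404196.
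\bibitem{HW2} K. Hori and J. Walcher, \emph{D-branes from matrix factorizations}, arXiv:hep-th/0409204.
\bibitem{MW} D. Morrison and J. Walcher, \emph{D-branes and normal functions}, arXiv:0709.4028.
\bibitem{NU} Y. Nohara and K. Ueda, \emph{Homological mirror symmetry for the quintic 3-fold}, Geom. Topol. 16 (2012), 1967--2001.
\bibitem{PSW} R. Pandharipande, J. Solomon and J. Walcher, \emph{Disk enumeration on the quintic 3-fold}, J. Amer. Math. Soc. 21 (2008).
\bibitem{Pr} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970).
\bibitem{Sh} N. Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015).
\bibitem{Wa} J. Walcher, \emph{Opening mirror symmetry on the quintic}, arXiv:hep-th/0605162.
\end{thebibliography}

\end{document}
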